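# Asymptotic Statistics of Stochastic Gradient Descent on Analytic Landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauand and Meyn showed that stochastic approximation converges without a square summable step-size when the mean flow has a single, exponentially stable equilibrium. They left open how to describe performance in non-convex optimization, where the estimates need not converge. This paper gives the limit law of stochastic gradient descent for a general real analytic loss, with no condition on the Hessian or on the singularities of the set of minimizers.

The step-size is $\alpha_n=\alpha_0n^{-\rho}$ with $\rho\in(0,1/2)$, and the estimates are assumed bounded. The noise may be non-Gaussian and Markovian, and its asymptotic covariance is isotropic.

- The estimates follow a Langevin diffusion in distribution, uniformly over the infinite time horizon.
- The estimate and its normalized excess loss converge jointly in distribution. The limit is a finite mixture of laws $\nu_j\otimes\mathrm{Gamma}(\lambda_j)$, where the measures $\nu_j$ and the rational numbers $\lambda_j$ come from a resolution of the singularities of the loss.
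- For small $\rho$, the estimates select the points of least learning coefficient in the component of minimizers that they reach.

The limit theorem fails for every $\rho>1/2$.

## 1 Introduction

Stochastic gradient descent (SGD) for a loss $L\colon\mathbb R^d\to\mathbb R$ is the stochastic approximation (SA) recursion
$$\theta_{n+1}=\theta_n+\alpha_{n+1}[-\nabla L(\theta_n)+\Delta_{n+1}],\qquad \alpha_n=\alpha_0n^{-\rho}.\tag{1}$$
Suppose the noise has asymptotic covariance $\sigma^2I$. Let $\tilde L(\theta)$ be $L(\theta)$ minus the nearest critical value of $L$, and define the *normalized excess loss*
$$\mathcal E_n:=\frac{2\tilde L(\theta_n)}{\sigma^2\alpha_n}.$$
If $\theta_n$ converges to a minimizer with positive definite Hessian, the central limit theorem (CLT) for SA gives $\mathcal E_n\Rightarrow\mathrm{Gamma}(d/2)$. Here $\mathrm{Gamma}(\lambda)$ has density proportional to $s^{\lambda-1}e^{-s}$.

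Over-parameterized models fall outside this theory. Their minimizers form sets with crossings and cusps, along which the rank of the Hessian changes. No single linearization describes the algorithm.

*Role of square summability.* The recursion has two clocks. Descent is measured by $\sum\alpha_n$, and motion along a set of minimizers by $\sum\alpha_n^2$. The classical step-size condition stops the second clock. In the regime $\rho<1/2$ studied by Lauand and Meyn [20], it runs forever. They asked for a theory, and for performance metrics, suited to non-convex problems. We show that in this regime $(\theta_n,\mathcal E_n)$ has a limit law, and we identify its form.

***Contributions:***

(i) *Diffusion approximation for all time.* Start a Langevin diffusion from $\theta_n$. For every $k\ge n$ it can be coupled to $\theta_k$ within distance $\alpha_k^{9/10}$, outside an event whose probability vanishes as $n\to\infty$, uniformly in $k$ (Theorem 2.1). This distance is far below the CLT scale $\alpha_k^{1/2}$.

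(ii) *Limit law.* In every dimension and for every $\rho\in(0,1/2)$,
$$(\theta_n,\mathcal E_n)\ \Rightarrow\ \sum_{j=1}^J\omega_j\;\nu_j\otimes\mathrm{Gamma}(\lambda_j).\tag{2}$$
The pairs $(\nu_j,\lambda_j)$ are computed from $L$ alone. The initial condition, the step-size and the law of the noise affect only the weights $\omega_j$ (Theorem 2.2).

(iii) *Selection.* For $\rho<2/(d+3)$, only the most singular points of each component of minimizers receive weight (Theorem 2.3).

***Takeaway for the practitioner.*** With isotropic noise and $\rho<1/2$, reaching the set of minimizers is not the end of the run. The estimates keep moving toward places where the sublevel sets of the loss are thick. The noise floor is then set by an exponent $\lambda_j$, which takes the place of $d/2$.

***New approach to analysis:*** A change of measure compares SGD with the diffusion for a little more than $\alpha_n^{-2}$ iterations. This is far fewer than $n$, and passages through narrow parts of the landscape can take much longer. We extend the comparison in three steps.

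1. Resolution of singularities shows that, after one such window, the diffusion is spread over finitely many *wells*.
2. It follows that the bounded martingales $\mathsf E[f(X_t)\mid X_s]$ of the diffusion $X$, sampled once per window, have at most polylogarithmic expected total variation.
3. The error in each window is a small multiple of the size of the martingale increment. The errors are therefore summable.

### 1.1 Literature Survey

**Asymptotic Statistics.** The CLT at non-degenerate equilibria is treated in [23], and in [9] for parameter dependent Markovian noise. Dereich and Kassing prove a CLT for averaged estimates near a smooth stable manifold [12], and convergence for Łojasiewicz losses with faster decaying step-sizes [13]. For constant step-size, non-Gaussian scaling limits at flat minima are studied in [10, 28]. The large deviations analysis of [3] compares critical components at exponential scale, which does not distinguish points within a component. To our knowledge, no limit law for (1) was known for a general analytic loss, even with Gaussian noise.

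**Diffusion Approximations.** General results hold on bounded intervals of mean-flow time [21]. Uniform-in-time results rely on conditions such as local strong convexity [14]. Near a smooth manifold of minimizers, the limit on bounded intervals of the second clock is found in [18, 22]. The use of Girsanov's theorem for discretized Langevin dynamics is standard [11].

**Singular Gibbs Measures.** Zero-temperature limits on manifolds are due to Hwang [17]. The exponents $\lambda_j$ come from the theory of Laplace integrals [1], and are the basis of singular learning theory [26, 19]. Wang and Zhu [25] study selection in singular landscapes for simulated annealing with logarithmic cooling. In (1) the temperature falls polynomially, and global equilibrium is generally lost. Our path argument for Theorem 2.3 follows the method of [16]. The martingale argument is related in spirit to Sonin's work on finite inhomogeneous chains [24].

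**Organization:** Section 2 states the assumptions and results. Section 3 gives examples and Section 4 lists open questions. All proofs are in the Appendix.

## 2 Main results

### 2.1 Assumptions and Notation

**Assumptions:**

**(A1)** $\alpha_n=\alpha_0n^{-\rho}$, with $\alpha_0>0$ and $\rho\in(0,1/2)$.

**(A2)** $L$ is real analytic, tends to infinity at infinity, and has a bounded set of critical points.

**(A3)** There are $\sigma,C>0$ with the following property. For each $n$ and $N\le\alpha_n^{-5/4}$, an extension of the probability space carries i.i.d. $N(0,\sigma^2I)$ vectors $G_1,\dots,G_N$, independent of $(\theta_0,\Delta_1,\dots,\Delta_n)$, such that
$$\mathsf P\Big\{\max_{k\le N}\Big|\sum_{j=1}^k(\Delta_{n+j}-G_j)\Big|>C\log^2n\Big\}=O(n^{-p})\quad\text{for every }p.$$

**(A4)** $\sup_n|\theta_n|<\infty$ with probability one.

Assumption (A3) holds for centered noise with asymptotic covariance $\sigma^2I$ in two standard cases:

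- i.i.d. noise with an exponential moment [27];
- a function of an irreducible Markov chain on a finite state space [4].

In both cases, the cited papers construct a coupling whose error exceeds $C\log N+x$ with probability at most $Ce^{-cx}$.

One may add a martingale difference that is conditionally sub-Gaussian with scale $O(\alpha_n^{5/8})$, such as an average of $\alpha_n^{-5/4}$ independent bounded gradient errors. Noise with another covariance $\Sigma>0$ is covered if the update uses the matrix gain $\Sigma^{-1}$, by the change of variable $\theta\mapsto\Sigma^{1/2}\theta$.

**Notation:** Under (A2) there are finitely many critical values. So $\tilde L$ is analytic on a bounded neighborhood $U_0$ of the compact set $Z=\{\tilde L=0\}$.

Resolution of singularities [15, 7] provides an analytic manifold $\mathcal M$ and a proper analytic map $\pi\colon\mathcal M\to U_0$ that is an isomorphism over $U_0\setminus Z$. Each point of $\pi^{-1}(Z)$ is the center of a chart in which
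$$\tilde L\circ\pi=\pm c\,y_1^{a_1}\cdots y_d^{a_d},\qquad \det\partial\pi=\phi(y)\,y_1^{b_1}\cdots y_d^{b_d},\tag{3}$$
with $c>0$ and $\phi$ nowhere zero.

Cut $\mathcal M$ along $\pi^{-1}(Z)$, and keep the part where $\tilde L\circ\pi>0$ together with its boundary. The result $\mathcal M_+$ is locally a closed orthant. Its boundary has finitely many *faces*, the closures of the connected components of the codimension-one stratum. A face $F$ that is locally $\{y_i=0\}$ has the *exponent*
$$\lambda_F=(b_i+1)/a_i.$$

A **well** is a connected union of faces with a common exponent, such that every other face meeting it has a larger exponent. Denote the wells by $W_1,\dots,W_J$ and their exponents by $\lambda_1,\dots,\lambda_J$.

Let $\Omega_j\subset\{\tilde L>0\}$ be the image of a small neighborhood of $W_j$. Let $\nu_j$ be the weak limit, as $\beta\to\infty$, of the law on $\Omega_j$ with density proportional to $e^{-\beta\tilde L}$. This limit exists and is supported on $\pi(W_j)$ by Lemma A.1.

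### 2.2 Diffusion Approximation

Put $\tau_n=\alpha_0n^{1-\rho}/(1-\rho)$. Let $\varepsilon_t$ be the multiple of $t^{-\rho/(1-\rho)}$ for which $\varepsilon_{\tau_n}=\sigma^2\alpha_n/2$. Let $X^{(n)}$ solve
$$dX_t=-\nabla L(X_t)\,dt+\sqrt{2\varepsilon_t}\,dB_t,\qquad X_{\tau_n}=\theta_n,\tag{4}$$
with $B$ an independent Brownian motion. An explosion counts as a failure of the coupling below.

**Theorem 2.1.** *Suppose (A1)–(A4) hold. There is a sequence $\delta_n\to0$ such that, for every $k\ge n$, the variables $\theta_k$ and $X^{(n)}_{\tau_k}$ can be coupled, keeping their common initial value $\theta_n$, so that*
$$\mathsf P\big\{|\theta_k-X^{(n)}_{\tau_k}|>\alpha_k^{9/10}\big\}\le\delta_n.$$

The proof is given in Appendix E.

### 2.3 Limit Law and Selection

**Theorem 2.2.** *Suppose (A1)–(A4) hold. Then (2) holds for some probability vector $(\omega_1,\dots,\omega_J)$. Moreover, $\omega_j=0$ unless $\nu_j$ is supported on critical points of $L$.*

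The *learning coefficient* $\lambda(x)$ of a local minimizer $x$ is defined, for any sufficiently small $r>0$, by
$$\mathrm{vol}\{y:|y-x|<r,\ \tilde L(y)<s\}=s^{\lambda(x)+o(1)},\qquad s\downarrow0.$$
By (3), it is the least exponent of a face whose image contains $x$.

Let $K$ be a connected component of the critical set that consists of local minimizers, and put $\lambda_K=\min_{x\in K}\lambda(x)$. Let $\nu_K$ be the limit, as $\beta\to\infty$, of the law with density proportional to $e^{-\beta L}$ near $K$. It is supported on $\{x\in K:\lambda(x)=\lambda_K\}$.

**Theorem 2.3.** *Suppose (A1)–(A4) hold with $\rho<2/(d+3)$, and that the event $\{\mathrm{dist}(\theta_n,K)\to0\}$ has positive probability. Conditional on this event,*
$$(\theta_n,\mathcal E_n)\Rightarrow\nu_K\otimes\mathrm{Gamma}(\lambda_K).$$

Theorems 2.2 and 2.3 are proved in Appendix F.

## 3 Examples

In the two planar examples the noise is i.i.d. and bounded, and $\alpha_0$ is small. A large sublevel set is then invariant, so (A4) holds.

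*Smooth sets of minimizers.* Suppose $K$ is a manifold of codimension $r$ with positive definite normal Hessian $H^\perp$. One blow-up gives $a=2$ and $b=r-1$. Every well over $K$ has exponent $r/2$, and its measure has density proportional to $(\det H^\perp)^{-1/2}$ on $K$. The case $r=d$ recovers the classical limit.

*A cusp.* Let $L(x,y)=(y^2-x^3+x^4)^2$. The minimizers form a closed curve with one cusp, at the origin. The only other critical point is a strict local maximizer.

Three blow-ups resolve the cusp. The exceptional curves have exponents $2/4$, $3/6$ and $5/12$, and the original curve has exponent $1/2$. Every face of exponent $1/2$ meets a face of exponent $5/12$. Hence, for every $\rho<1/2$,
$$\theta_n\to(0,0)\ \text{in probability},\qquad\mathcal E_n\Rightarrow\mathrm{Gamma}(5/12).$$

*Square summable step-size.* Let $L(\theta)=(|\theta|^2-1)^2$ on $\mathbb R^2$ and $|\theta_0|=1$. Take the noise small enough that the estimates stay in $\{1/2\le|\theta|\le3/2\}$. For $\rho<1/2$, Theorem 2.2 shows that $\theta_n$ becomes uniform on the circle.

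The gradient is radial, so each increment of the angle is a martingale difference of size $O(\alpha_n)$ plus a term $O(\alpha_n^2)$. For $\rho>1/2$, the total change of angle therefore has second moment $O(\alpha_0^2)$. The law of $\theta_n$ stays concentrated near the ray through $\theta_0$, and (2) fails.

## 4 Conclusions

For $\rho<1/2$ and isotropic noise, SGD has a limit law on every analytic landscape satisfying (A2), and a finite list of geometric data describes it. Several questions remain.

- The proofs use reversibility of (4). They do not cover general anisotropic or parameter dependent noise covariance, for which the limit should not be expected to have Gibbs form.
- The relative weights of wells within a component are not identified for $2/(d+3)\le\rho<1/2$.
- The boundary case $\rho=1/2$ is not treated.
- No rate of convergence is obtained in (2).

## References

1. V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko. *Singularities of Differentiable Maps*, vol. II. Birkhäuser, 1988.
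2. D. G. Aronson. Bounds for the fundamental solution of a parabolic equation. *Bull. AMS*, 1967.
3. W. Azizian, F. Iutzeler, J. Malick and P. Mertikopoulos. What is the long-run distribution of stochastic gradient descent? A large deviations analysis. *ICML*, 2024.
4. E. Bashtova and A. Shashkin. Strong Gaussian approximation for cumulative processes. arXiv:2006.09583.
5. M. Benaïm. Dynamics of stochastic approximation algorithms. *Séminaire de Probabilités XXXIII*, 1999.
6. E. Bierstone and P. Milman. Semianalytic and subanalytic sets. *Publ. Math. IHÉS*, 1988.
7. E. Bierstone and P. Milman. Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant. *Invent. Math.*, 1997.
8. S. Bobkov. Isoperimetric and analytic inequalities for log-concave probability measures. *Ann. Probab.*, 1999.
9. V. Borkar, S. Chen, A. Devraj, I. Kontoyiannis and S. Meyn. The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning. arXiv:2110.14427.
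10. Z. Chen, S. Mou and S. T. Maguluri. Stationary behavior of constant stepsize SGD type algorithms: an asymptotic characterization. *Proc. ACM Meas. Anal. Comput. Syst.*, 2022.
11. A. Dalalyan. Theoretical guarantees for approximate sampling from smooth and log-concave densities. *JRSS B*, 2017.
12. S. Dereich and S. Kassing. Central limit theorems for stochastic gradient descent with averaging for stable manifolds. *Electron. J. Probab.*, 2023.
13. S. Dereich and S. Kassing. Convergence of stochastic gradient descent schemes for Łojasiewicz-landscapes. arXiv:2102.09385.
14. Y. Feng, T. Gao, L. Li, J.-G. Liu and Y. Lu. Uniform-in-time weak error analysis for stochastic gradient descent algorithms via diffusion approximation. *Commun. Math. Sci.*, 2020.
15. H. Hironaka. Resolution of singularities of an algebraic variety over a field of characteristic zero. *Ann. Math.*, 1964.
16. R. Holley, S. Kusuoka and D. Stroock. Asymptotics of the spectral gap with applications to the theory of simulated annealing. *J. Funct. Anal.*, 1989.
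17. C.-R. Hwang. Laplace's method revisited: weak convergence of probability measures. *Ann. Probab.*, 1980.
18. G. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. *Ann. Probab.*, 1991.
19. E. Lau, Z. Furman, G. Wang, D. Murfet and S. Wei. The local learning coefficient: a singularity-aware complexity measure. arXiv:2308.12108.
20. C. K. Lauand and S. Meyn. Revisiting step-size assumptions in stochastic approximation. arXiv:2405.17834.
21. Q. Li, C. Tai and W. E. Stochastic modified equations and dynamics of stochastic gradient algorithms I. *JMLR*, 2019.
22. Z. Li, T. Wang and S. Arora. What happens after SGD reaches zero loss? A mathematical framework. *ICLR*, 2022.
23. M. Pelletier. Weak convergence rates for stochastic approximation with application to multiple targets and simulated annealing. *Ann. Appl. Probab.*, 1998.
24. I. Sonin. The decomposition-separation theorem for finite nonhomogeneous Markov chains and related problems. *IMS Collections*, 2008.
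25. Y. Wang and L. Zhu. Non-convex optimization in singular loss landscapes: selection of minimizers and simulated annealing. arXiv:2612.04186.
26. S. Watanabe. *Algebraic Geometry and Statistical Learning Theory*. Cambridge, 2009.
27. A. Zaitsev. Multidimensional version of the results of Komlós, Major and Tusnády for vectors with finite exponential moments. *ESAIM Probab. Stat.*, 1998.
28. J. Zhang, C. Mao and D. Mukherjee. Scaling limits of constant-stepsize SGD at flat minima. arXiv:2607.16384.

# Appendix

Replacing $(\alpha_n,L,\Delta_n)$ by $(c\alpha_n,L/c,\Delta_n/c)$, we may take $\sigma^2=2$. Then $\varepsilon_{\tau_k}=\alpha_k$. Put $\beta_t=1/\varepsilon_t$ and $\ell_t=\log\beta_t$.

*Epoch $m$* is the interval $[\tau_m,\tau_{4m}]$, with $m$ large. Within it we write
$$\varepsilon=\alpha_m,\qquad\ell=\log(1/\varepsilon),\qquad h=\varepsilon\ell^7,\qquad\mathsf T=\tau_{4m}-\tau_m,\qquad D=D_m=\{|\tilde L|<10h\}.$$
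The set $D$ has smooth boundary. On the epoch, $\varepsilon/2\le\varepsilon_t\le\varepsilon$ and $|\dot\varepsilon_t/\varepsilon_t|\le C/\mathsf T$. Since $\rho<1/2$, the product $\varepsilon\mathsf T\asymp\varepsilon^{2-1/\rho}$ grows like a power of $1/\varepsilon$.

Constants $c,C>0$ may change from line to line, and $A\lesssim A'$ means $A\le C\ell^CA'$. A quantity is *negligible* if it is $O(\varepsilon^p)$ for every $p$, uniformly in the starting points and times involved. "W.o.p." (with overwhelming probability) means outside an event of negligible probability. A union of polynomially many such events is again negligible.

We write $\mu(dx)=e^{-\beta_t\tilde L(x)}dx$ on $U_0$, and $\|\cdot\|$ for the norm of $L^2(\mu)$. Estimates are uniform in $t$ over the epoch.

In the auxiliary diffusions, $L$ is replaced by a smooth compactly supported function equal to $L$ near $\overline{U_0}$. Let $M\ge1$ bound its Hessian. After rescaling space and time by $\varepsilon$, the drift is bounded and the diffusion coefficient is of order one. The Gaussian upper bound [2] and the Markov property then give
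$$\text{transition densities over times at least }\varepsilon\text{ are bounded by }C\varepsilon^{-d}.\tag{5}$$

## A Geometric Background

Cover $\pi^{-1}(Z)$ by finitely many coordinate cubes, with (3) valid near the closure of each. Their images cover the closure of $U=\{|\tilde L|<c_0\}$ for some $c_0>0$.

Removing $\pi^{-1}(Z)$ splits each cube into *cells*, on each of which $\tilde L$ has one sign. We identify a cell with its image. After affine changes of the individual coordinates, we also identify it with $(0,1)^d$. This preserves the form (3), because $b_i=0$ whenever $a_i=0$.

A positive cell, together with its boundary points on $\pi^{-1}(Z)$, is open in $\mathcal M_+$. Every face meeting it passes through the center of its cube. So if a cell meets a well, the least exponent of its faces is the exponent of that well.

Let $\Omega_j$ be the union of the cells meeting $W_j$. Distinct wells are disjoint compact sets, so we may choose the cubes small enough that the $\Omega_j$ are disjoint. Put $Z_j(\beta)=\int_{\Omega_j}e^{-\beta\tilde L}$, and let $\mu_{j,t}$ be the restriction of $\mu$ to $\Omega_j$, normalized to a probability.

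We use the classical expansion [1, Ch. 7], [26, Ch. 4]. For smooth compactly supported $\varphi$,
$$\int_{\mathbb R_+^d}\varphi(y)\,y^be^{-\beta y^a}dy=\beta^{-\lambda}\big[P(\log\beta)+O(\beta^{-c})\big],\qquad\lambda=\min_{a_i>0}\frac{b_i+1}{a_i},\tag{6}$$
where $P$ is a polynomial. A positive cell $A$ with least exponent $\lambda$ thus has $\mu(A)\lesssim\varepsilon^\lambda$. By direct integration, any fixed neighborhood of a point of a face $F$ has mass at least $c\varepsilon^{\lambda_F}$.

**Lemma A.1.** *For some integers $k_j\ge0$,*
$$\frac{d\log Z_j}{d\log\beta}=-\lambda_j+\frac{k_j}{\log\beta}+O(\log^{-2}\beta).\tag{7}$$
*Under $\mu_{j,t}$, the pair $(x,\beta_t\tilde L(x))$ converges in law to $\nu_j\otimes\mathrm{Gamma}(\lambda_j)$, where $\nu_j$ is supported on $\pi(W_j)$.*

*Proof.* The part of $\Omega_j$ outside a neighborhood of $W_j$ has mass $O(\beta^{-\lambda_j-c})$. We may therefore replace the indicator of $\Omega_j$ by a smooth cutoff and use a partition of unity. By (6),
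$$Z_j=\beta^{-\lambda_j}[P_j(\log\beta)+O(\beta^{-c})],$$
with $P_j\ne0$ of some degree $k_j$. Applying (6) with $b+a$ in place of $b$ gives an expansion of the same form for $-\beta Z_j'$. Integration identifies its polynomial as $\lambda_jP_j-P_j'$. This proves (7).

The same expansion applies with a smooth factor $\varphi(x)$. Hence, for $s\ge0$,
$$\frac1{Z_j(\beta)}\int_{\Omega_j}\varphi\,e^{-(1+s)\beta\tilde L}\ \longrightarrow\ \nu_j(\varphi)(1+s)^{-\lambda_j},$$
where $\nu_j$ is a positive linear functional with $\nu_j(1)=1$. This identifies the joint limit. ∎

The next inequality says that a function of small energy is nearly constant on each well and nearly zero elsewhere.

**Lemma A.2.** *For each $g\in H^1_0(D)$, extended by zero, there are constants $c_j$ such that*
$$\Big\|g-\sum_jc_j\mathbf 1_{\Omega_j}\Big\|^2\lesssim\|\nabla g\|^2+\varepsilon^c\|g\|^2.$$

*Proof.* A log-concave probability law on $\mathbb R^d$ satisfies $\mathrm{Var}(G)\le C\,\mathsf E|s|^2\,\mathsf E|\nabla G|^2$, where $s$ is the coordinate vector [8]. On a cell, use the coordinates $s_i=-\log y_i$. The map $s\mapsto\pi(y)$ has bounded derivative, and the factor $\phi$ in (3) affects only constants.

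*Positive cells.* The density of $\mu$ is comparable to
$$\exp\Big(-\sum_i(b_i+1)s_i-c\beta_t e^{-a\cdot s}\Big).$$
This function is log-concave, is at most $e^{-\sum s_i}$, and has total mass at least $\varepsilon^C$. So $\mathsf E|s|^2\le C\ell^2$. Writing $g_A$ for the $\mu$-mean of $g$ on $A$, we get
$$\int_A(g-g_A)^2d\mu\lesssim\|\nabla g\|^2.\tag{8}$$

Suppose $A$ and $A'$ meet a connected union of faces of exponent $\lambda$. They are joined by a chain of cells whose successive overlaps contain points of that union. Each overlap has mass at least $c\varepsilon^\lambda$, so (8) gives
$$\varepsilon^\lambda(g_A-g_{A'})^2\lesssim\|\nabla g\|^2.\tag{9}$$
Take $c_j=g_A$ for one cell $A$ meeting $W_j$. Then (8) and (9) give the required bound on $\Omega_j$.

Now suppose $A$ meets no well, and let $\lambda$ be its least exponent. Consider the maximal connected union of faces of exponent $\lambda$ that meets $A$. It is not a well, so it meets a face of exponent $\lambda'<\lambda$. Choose a cell $A'$ containing a point of this intersection. Then
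$$\mu(A)g_{A'}^2\le\frac{\mu(A)}{\mu(A')}\|g\|^2\lesssim\varepsilon^{\lambda-\lambda'}\|g\|^2.$$
Together with (8) and (9), this bounds $\int_Ag^2d\mu$.

*Negative cells.* For $0\le r<10h$, the set $\{r<|\tilde L|<20h\}$ is convex in the coordinates $s$. Lebesgue measure on it has density comparable to a log-affine one. The function $g$ vanishes on the part where $|\tilde L|>10h$, which is a fraction at least $c\ell^{-C}$ of the volume. The same Poincaré inequality gives, within the cell,
$$\int_{|\tilde L|>r}g^2dx\lesssim\int_{|\tilde L|>r}|\nabla g|^2dx.$$
Integrate over $r$ against a unit mass at $0$ plus $\beta_t e^{\beta_t r}dr$. The result is $\int_Ag^2d\mu\lesssim\|\nabla g\|^2$. ∎

**Lemma A.3.** *Let $H_-\succeq0$ be the negative part of $\nabla^2L$, with Frobenius norm $|H_-|$. For $g\in C_c^\infty(U)$,*
$$\|\tilde Lg\|^2\le C\varepsilon^2(\|g\|^2+\|\nabla g\|^2),\tag{10}$$
$$\big\||H_-|g\big\|^2\le C\sqrt\varepsilon\,\|g\|^2+C\varepsilon\|\nabla g\|^2.\tag{11}$$

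*Proof.* For (10), let $G$ be $g\circ\pi$ times one member of a partition of unity subordinate to the cubes. Label the coordinates so that $a_1\ge1$. Integration by parts against $|y^b|e^{-\beta_t\tilde L}dy$ gives
$$a_1\beta_t\int\tilde L^2G^2=\int\big[(a_1+b_1+1)\tilde LG^2+2y_1\tilde LG\,\partial_1G\big].$$
Apply Cauchy–Schwarz and sum over the cubes.

For (11), use the identity, valid for Lipschitz vector fields $v$,
$$\int g^2(\beta_t v\cdot\nabla L-\operatorname{div}v)\,d\mu=2\int g\,v\cdot\nabla g\,d\mu.$$
The choice $v=\nabla L$ gives $\|g\nabla L\|^2\le C\varepsilon\|g\|^2+C\varepsilon^2\|\nabla g\|^2$.

The matrix $H_-$ is Lipschitz in $x$, and $v=H_-\nabla L$ has divergence $-|H_-|^2+O(|\nabla L|)$. Completing the square with this choice gives
$$\big\||H_-|g\big\|^2\le C\int g^2|\nabla L|\,d\mu+C\varepsilon\|\nabla g\|^2.$$
Conclude with $|\nabla L|\le\sqrt\varepsilon+|\nabla L|^2/\sqrt\varepsilon$. ∎

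## B Noise Coupling

**Lemma B.1.** *Let $\gamma\in\{0,1/9\}$. For each large $n$, the estimates can be realized together with a filtration $\{\mathcal G_t\}$, a $\mathcal G$-Brownian motion $B$, and adapted processes $Y,u$ on $[\tau_n,\infty)$ satisfying*
$$dY_t=[-\nabla L(Y_t)+u_t]dt+\sqrt{2\varepsilon_t}\,dB_t,\qquad Y_{\tau_n}=\theta_n,\qquad|u_t|\le\varepsilon_t^{1+\gamma/2}\ell_t^3.\tag{12}$$
*Outside an event whose probability tends to zero with $n$, the following holds. If $\theta_k\in U$ and $\nabla^2L(\theta_k)\succeq-M\alpha_k^\gamma I$ for all $k\ge n$, then*
$$|Y_t-\theta_k|\le\varepsilon_t^{1-\gamma/2}\ell_t^3,\qquad k\ge n,\ t\in[\tau_k,\tau_{k+1}).\tag{13}$$

*Proof.* Divide time into blocks. A block that starts at $\tau_k$ ends at the first sampling time after $\tau_k+b$, where $b=\alpha_k^{-\gamma}$. Within this block write $\varepsilon=\alpha_k$. The block contains fewer than $\varepsilon^{-5/4}$ iterations.

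*Construction.* Write $\int_{\tau_{j-1}}^{\tau_j}\sqrt{2\varepsilon_t}\,dB_t=\hat\alpha_jG_j$. Here the $G_j$ are i.i.d. $N(0,2I)$, and $\hat\alpha_j=\alpha_j(1+O(1/j))$.

At the end of the block, sample its disturbances from their conditional law in the coupling (A3), given the past and these $G_j$. This gives the estimates their correct law. Let $\mathcal G_t$ contain the initial data, $B$ up to time $t$, and the samples for completed blocks. Then $B$ is a $\mathcal G$-Brownian motion.

On the block, let $X'$ solve (4), driven by $B$ and started from $\theta_k$. Let $u_t$ be the projection of $(M+2)(X'_t-Y_t)/b$ onto the ball allowed by (12).

*Error within a block.* Put $\bar\theta_t=\theta_j$ on $[\tau_j,\tau_{j+1})$, and define $R$ by
$$\bar\theta_t=\theta_k-\int_{\tau_k}^t\nabla L(\bar\theta_s)\,ds+\int_{\tau_k}^t\sqrt{2\varepsilon_s}\,dB_s+R_t.$$
By (A3), summation by parts and Gaussian tail bounds, $|R_t|\le r:=C\varepsilon\ell^2$ w.o.p. while the estimates lie in $U$. The exceptional probabilities are summable over blocks.

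As long as $X'$ and $Y$ are within $C\varepsilon\ell^3\sqrt b$ of $\bar\theta$, the Hessian on the segments between these points is at least $-(M+1)I/b$. The estimates below improve this distance bound, so by continuity it never fails.

The process $E=\bar\theta-X'-R$ starts at zero and satisfies $\dot E=-H(E+R)$, where $H$ is an averaged Hessian. The matrix $H_+=H+(M+1)I/b$ is positive semidefinite, so
$$-E^\intercal H_+(E+R)\le\tfrac14R^\intercal H_+R.$$
Hence $\frac d{dt}|E|^2\le Cr^2+C|E|^2/b$, and $|\bar\theta-X'|\le Cr\sqrt b$ throughout the block.

*Error across blocks.* While the projection is inactive, $|X'-Y|$ decays at rate at least $1/b$. It shrinks by a factor $e^{-1}$ over each block, and jumps by at most $Cr\sqrt b$ at the end. The quantity $r\sqrt b$ changes by a factor $1+o(1)$ between blocks. By induction $|X'-Y|\le Cr\sqrt b$, and the projection stays inactive. This proves (13). ∎

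**Lemma B.2.** *Let $s$ be a stopping time, with $[s,s+T]$ inside an epoch. Suppose $\kappa:=\varepsilon^{(1+\gamma)/2}\ell^3\sqrt T\le1$. Let $X$ solve (4) from $(s,Y_s)$. For any functional $\Xi$ of the path on $[s,s+T]$ with $|\Xi|\le1$, conditionally on $\mathcal G_s$,*
$$|\mathsf E\,\Xi(Y)-\mathsf E\,\Xi(X)|\le(e^{C\kappa\ell}-1)\,\mathsf E|\Xi(X)|+\text{negligible}.$$
*In particular, events that are negligible for $X$ are negligible for $Y$.*

*Proof.* The Girsanov density that removes $u$ is $\exp(N-\frac12\langle N\rangle)$, where $N$ is a continuous martingale with $\langle N\rangle\le C\kappa^2$. Under either measure, its logarithm is at most $C\kappa\ell$ in absolute value, except with probability $2e^{-\ell^2}$. Compare the two expectations on this event. The last claim follows from $e^{C\kappa\ell}\le\varepsilon^{-C}$. ∎

## C Localization

For open $O\subset U$, let $\Lambda(O)$ be the infimum of $\varepsilon_t\|\nabla g\|^2/\|g\|^2$ over $g\in C_c^\infty(O)$ and $t$ in the epoch.

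**Lemma C.1.** *Let $x\in O$, and suppose $|L-L(x)|\le6h$ on $O$. Suppose $t_*:=\varepsilon+7\ell^7/\Lambda(O)\le C/h$, with $[s,s+t_*]$ inside the epoch. Then w.o.p. the diffusion started at $(s,x)$ leaves $O$ within time $t_*$, and $L(X)<L(x)+h$ up to and including the exit time.*

*Proof.* By exhaustion we may take $O$ smooth. Fix $A\subset O$ and $t\in[s+\varepsilon,s+t_*]$. Let $v_r(y)$ be the probability, starting from $(r,y)$, of staying in $O$ until time $t$ and ending in $A$.

The backward equation shows that $V(r)=\int v_r^2e^{-\beta_r(L-L(x))}$ satisfies
$$V'\ge(2\Lambda(O)-6h\dot\beta_r)V.$$
Moreover $h(\beta_t-\beta_s)\le C/(\varepsilon\mathsf T)=o(1)$. In time $\varepsilon$ the diffusion moves at most $\varepsilon\ell^2$ w.o.p. Using (5) and Cauchy–Schwarz for this first step,
$$v_s(x)\le\exp\Big(C\ell^2-\Lambda(O)(t-s-\varepsilon)-\tfrac12\beta_t\inf_A(L-L(x))\Big)+\text{negligible}.$$

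Take $A=O$ and $t=s+t_*$ for the first claim. For the second, take $A=O\cap\{L\ge L(x)+h/2\}$ at the times $s+j\varepsilon$. Between these times, $L$ changes by at most $C\varepsilon\ell^2<h/2$ w.o.p. ∎

**Proposition C.2.** *With probability one, the limit set of $\{\theta_k\}$ is a connected set of critical points, and for all large $k$,*
$$|\tilde L(\theta_k)|\le8\alpha_k\log^7(1/\alpha_k),\qquad|\nabla L(\theta_k)|\le\alpha_k^{1/6},\qquad\nabla^2L(\theta_k)\succeq-\alpha_k^{1/9}I.\tag{14}$$

*Proof.* By (A3) and Borel–Cantelli, the sums $\sum\alpha_j\Delta_j$ over bounded intervals of mean-flow time tend to zero. For bounded estimates and finitely many critical values, this implies the first claim [5, Prop. 4.1, Thm. 5.7, Prop. 6.4].

Apply Lemma B.1 with $\gamma=0$. With probability tending to one, (13) holds and $Y$ stays in $U$ forever. We examine $Y$ in one epoch, up to its exit from $U$. Lemma B.2 applies over horizons $C/h$, since then $\kappa^2\le C/\ell$.

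*The loss.* Suppose that at a stopping time $Y=x$, with $y:=|\tilde L(x)|\ge2h$. Let $O=U\cap\{|L-L(x)|<h\}$. By (10), $\Lambda(O)\ge cy^2/\varepsilon$. Lemmas C.1 and B.2 show that, w.o.p. and within time $Ch/y^2$, either $Y$ leaves $U$ or $L(Y)$ falls by $h$ before it rises by $h$. Each such descent takes time at least $\varepsilon$ w.o.p., so an epoch contains only polynomially many.

Successive descents through $\{|\tilde L|\ge2h\}$ take total time at most
$$C\sum_{j\ge1}\frac h{(jh)^2}\le\frac Ch=o(\mathsf T).$$
If $\tilde L(Y)$ reaches $-2h$, then $Y$ leaves $U$ within this time. A value above $2h$ falls to $2h$ within this time. Each later visit to $2h$ is followed by a return to $h$ before $3h$ is reached.

So w.o.p., if $Y$ stays in $U$ throughout the epoch,
$$-2h<\tilde L(Y_t)\le3h,\qquad\tau_{2m}\le t\le\tau_{3m}+1/h.\tag{15}$$

*The derivatives.* Put $t_\circ=\ell^8\varepsilon^{-1/4}$, and start $X$ from a point $x$ with $|\tilde L(x)|\le3h$. Let $\mathcal S$ be the event that $|L(X)-L(x)|<6h$ for the next $t_\circ$ units of time.

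By the exponential martingale inequality, the martingale part of $L(X)$ is w.o.p. at most $\frac12\int|\nabla L(X)|^2dt+2\varepsilon\ell^2$. On $\mathcal S$, Itô's formula then gives $\int|\nabla L(X)|^2dt\le C\varepsilon t_\circ$. Consequently, w.o.p. on $\mathcal S$,
$$\sup|X-x|\le C\sqrt\varepsilon\,t_\circ=o(\varepsilon^{1/5}).$$
These two bounds are incompatible with $|\nabla L(x)|>\varepsilon^{1/5}$.

Suppose instead that $\nabla^2L(x)$ has an eigenvalue below $-\varepsilon^{1/8}$. By (11), the set
$$O=\{z:|z-x|<\varepsilon^{1/5},\ |L(z)-L(x)|<6h\}$$
has $\Lambda(O)\ge c\varepsilon^{1/4}$. Lemma C.1 forces an exit from $O$ before time $t_\circ$, which contradicts the displacement bound on $\mathcal S$.

In both cases $\mathcal S$ is negligible. By Lemma B.2 and (15), w.o.p. neither case occurs at $x=Y_{\tau_k}$ for $2m\le k\le3m$, provided $Y$ stays in $U$. Sum the exceptional probabilities over $m\ge n$, apply (13), and let $n\to\infty$ to obtain (14). ∎

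## D Local Equilibrium

Let $P_{s,t}$ be the transition kernel of (4), killed on leaving $D$. Fix $(s,x)$. Write $p_r=q_re^{-\beta_r\tilde L}$ for the density of $P_{s,r}(x,\cdot)$, so that
$$\partial_rp_r=\varepsilon_r\operatorname{div}(e^{-\beta_r\tilde L}\nabla q_r),\qquad q_r=0\ \text{ on }\partial D.$$
With $\delta=e^{-\ell^8}$, define the regularized Fisher information
$$I(r)=\int\frac{|\nabla q_r|^2}{q_r+\delta}\,d\mu.$$

**Lemma D.1.** *Let $s,t$ lie in the epoch with $t-s\ge2\varepsilon$, and let $f\in C_c^\infty(D)$ with $|f|\le1$. Then*
$$\|\partial_sP_{s,t}f\|_\infty+\|\partial_tP_{s,t}f\|_\infty+\varepsilon I(t)\lesssim\frac1{t-s}.$$

*Proof.* Let $\Phi(q)=(q+\delta)\log(1+q/\delta)-q$. By (5), $0\le\Phi'(q_r)\le C\ell^8$ for $r\ge s+\varepsilon$. Also $0\le q\Phi'-\Phi\le q$, and
$$\frac d{dr}\int\Phi(q_r)\,d\mu=-\varepsilon_rI(r)+\dot\beta_r\int\tilde L\,(q_r\Phi'(q_r)-\Phi(q_r))\,d\mu.$$
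Therefore $\int_{s+\varepsilon}^t\varepsilon_rI(r)\,dr\le C\ell^8$.

Put $w_r=P_{r,t}f$. Along the killed diffusion, $w_r(X_r)$ is a martingale bounded by one. Hence
$$\int_s^t2\varepsilon_r\int p_r|\nabla w_r|^2dx\,dr\le1.\tag{16}$$
Differentiating $\|w_r\|^2$ gives $\int_s^t\varepsilon_r\|\nabla w_r\|^2dr\le e^{C\ell^7}\le1/\delta$. By Cauchy–Schwarz, the function $\Theta(r)=\varepsilon_r\int|\nabla q_r||\nabla w_r|\,d\mu$ therefore satisfies
$$\int_{s+\varepsilon}^t\Theta(r)\,dr\le C\ell^4.\tag{17}$$

Let $\psi(r)=\int p_r\dot w_r\,dx$. Its endpoint values are $\psi(s)=\partial_sP_{s,t}f(x)$ and $\psi(t)=-\partial_tP_{s,t}f(x)$. Differentiating the backward equation in time gives
$$\psi'=\frac{\dot\varepsilon_r}{\varepsilon_r}(\psi-\chi),\qquad\chi(r):=\int p_r\nabla L\cdot\nabla w_r\,dx.\tag{18}$$

For any $\varphi$ vanishing on $\partial D$,
$$\int\varphi\,\dot w_r\,d\mu=\varepsilon_r\int\nabla\varphi\cdot\nabla w_r\,d\mu.$$
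The choices $\varphi=q_r$ and $\varphi=\beta_r\tilde Lq_r$ give
$$|\psi|\le\Theta,\qquad|\chi|\le C\ell^7(\Theta+\|\dot w_r\|_\infty).\tag{19}$$

Let $S=\mathsf T\ell^{-9}$. Let $Q<\infty$ be the supremum of $(t-r)\|\dot w_r\|_\infty$ over $r$ in the epoch with $2\varepsilon\le t-r\le S$. Suppose $t-s\le S$.

By (16), the integral of $|\chi|$ over $[s,s+\varepsilon]\cup[t-2\varepsilon,t]$ is at most $C$. By (17) and (19), its integral over the rest of $[s,t]$ is at most $C(\ell^{11}+\ell^8Q)$. The same two bounds give $\min|\psi|\le C\ell^4/(t-s)$. So (18) yields
$$(t-s)\sup_{[s,t]}|\psi|\le C\ell^4+\frac{CS}{\mathsf T}(\ell^{11}+\ell^8Q)\le C\ell^4+\frac{CQ}\ell.$$
Taking the supremum over $s$ and $x$ gives $Q\le C\ell^4$. This proves both derivative bounds for $t-s\le S$. For longer intervals they follow from the Markov property, because $\mathsf T\lesssim S$.

Finally, the supremum over $f$ gives $\int|\partial_tp_t|\,dx\lesssim1/(t-s)$. Since $\varepsilon_tI(t)=-\int\Phi'(q_t)\,\partial_tp_t\,dx$, the bound on $I$ follows. ∎

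**Proposition D.2.** *For $s,t$ in the epoch with $t-s\ge2\varepsilon$, and every $x\in D$,*
$$\Big\|P_{s,t}(x,\cdot)-\sum_jP_{s,t}(x,\Omega_j)\,\mu_{j,t}\Big\|_{\rm TV}\lesssim(\varepsilon(t-s))^{-1/2}+\varepsilon^c.$$

*Proof.* Let $g=\sqrt{q_t+\delta}-\sqrt\delta\in H^1_0(D)$. Then $\|g\|\le1$, $\|\nabla g\|^2=I(t)/4$, and $\|g-\sqrt{q_t}\|$ is negligible. Lemmas A.2 and D.1 bound the $L^2(\mu)$ distance from $\sqrt{q_t}$ to some $\sum c_j\mathbf 1_{\Omega_j}$ by the right-hand side.

We may assume that this distance is at most one, since otherwise there is nothing to prove. Cauchy–Schwarz then gives the same bound, up to a constant, for the $L^1(\mu)$ distance from $q_t$ to $\sum c_j^2\mathbf 1_{\Omega_j}$. Replacing the weights $c_j^2Z_j$ by the actual masses at most doubles the error. ∎

## E Diffusion Approximation

From now on, $Y$ is the process of Lemma B.1 with $\gamma=1/9$.

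**Proposition E.1.** *Let $s<t$ lie in one epoch, and kill $Y$ when it is outside $D$ at any time in $[s,t]$. The total variation distance between its conditional law at time $t$, given $\mathcal G_s$, and $P_{s,t}(Y_s,\cdot)$ is $\lesssim\varepsilon^{1/18}$.*

*Proof.* Fix $f\in C_c^\infty(D)$ with $0\le f\le1$. Let $w_r=P_{r,t}f$, extended by zero.

Take $T=\varepsilon^{-1}\ell^{C_1}$, with $C_1$ so large that the error in Proposition D.2 over time $T$ is $o(1)$. Over this horizon, the factor in Lemma B.2 is
$$\eta:=e^{C\kappa\ell}-1\lesssim\varepsilon^{1/18}.$$
Divide $[s,t]$ into windows $[s_i,s_{i+1}]$ of length $T$, preceded by one shorter window. The shorter window contributes an error of at most $\eta$ plus a negligible term.

Let $z_i=w_{s_i}(Y_{s_i})$, with $z_i=0$ after killing. Let $\xi_i$ be the increment of $w$ over window $i$ along the killed diffusion (4) started from $(s_i,Y_{s_i})$. Its mean is zero. Put $v_i=\mathsf E|\xi_i|$, with $v_i=0$ after killing. By Lemma B.2,
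$$\big|\mathsf E[z_{i+1}-z_i\mid\mathcal G_{s_i}]\big|\le\eta v_i+\text{negligible}.$$
It therefore suffices to prove
$$\mathsf E\Big[\sum_iv_i\,\Big|\,\mathcal G_s\Big]\lesssim1.\tag{20}$$

*Step 1: $z_i$ is close to one of $J+1$ deterministic levels.* Let $\bar\mu_j$ be the law $\mu_{j,r}$ at the end of the epoch. By (7), $\mu_{j,r}\ge c\bar\mu_j$ throughout the epoch. Let $a_{ij}$ be the lower median of $w_{s_{i+1}}$ under $\bar\mu_j$, and put $a_{i0}=0$. Set $r_i=\min_j|z_i-a_{ij}|$.

Each $\bar\mu_j$ gives mass at least $1/2$ to $\{|w_{s_{i+1}}-z_i|\ge r_i\}$. Killing also forces $|\xi_i|\ge r_i$. By Proposition D.2, $\mathsf P\{|\xi_i|\ge r_i\}\ge c$. Hence $r_i\le C_2v_i$ for a constant $C_2$.

*Step 2: the levels move little.* A lower median changes by at most the supremum norm of the change in the function. Lemma D.1 gives
$$\sum_i\max_j|a_{i+1,j}-a_{ij}|\lesssim1+\int_T^{\mathsf T}\frac{dr}r\lesssim1.\tag{21}$$

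*Step 3: a convex test function.* Let $\mathcal R$ consist of $0$ and the numbers $\pm(4\mathsf T)^{-1}(1+1/(4C_2))^k$, $k\ge0$, that lie in $[-2,2]$. Let $\Psi_i(z)$ be the average of $|z-a_{ij}-r|$ over $0\le j\le J$ and $r\in\mathcal R$. This is an average of $N\le C\ell$ convex, 1-Lipschitz functions.

If $v_i\ge1/\mathsf T$, Step 1 shows that one of the points $a=a_{ij}+r$ lies within $v_i/4$ of $z_i$. For this point,
$$\mathsf E|z_i+\xi_i-a|-|z_i-a|\ge v_i-2|z_i-a|\ge v_i/2.$$
The other terms are non-negative by Jensen's inequality. Apply Lemma B.2 to $\Psi_i(z_i+\xi_i)-\Psi_i(z_i)$, whose absolute value is at most $|\xi_i|$:
$$\mathsf E[\Psi_i(z_{i+1})-\Psi_i(z_i)\mid\mathcal G_{s_i}]\ge\frac{v_i-1/\mathsf T}{2N}-\eta v_i-\text{negligible}.$$

Sum over the at most $\mathsf T$ windows and take expectations. The left side telescopes, apart from the changes in $\Psi_i$, so it is $\lesssim1$ by (21). Since $\eta\le1/(4N)$ for large $m$, we obtain (20). ∎

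*Proof of Theorem 2.1.* Put $m_i=2^in$. During $[\tau_{m_i},\tau_{m_{i+1}})$, kill $X^{(n)}$ and $Y$ when they are outside $D_{m_i}$.

Apply Proposition E.1 on successive intervals. The errors add, and $\alpha_{m_i}$ decreases geometrically. So the laws of the two killed processes at time $t$, given $\theta_n$, differ in total variation by at most $C\alpha_n^{1/20}$ for every $t\ge\tau_n$.

With probability tending to one, (13) and (14) hold for all $k\ge n$. On this event Taylor's theorem gives, for $t\in[\tau_k,\tau_{k+1})$,
$$|Y_t-\theta_k|=o(\alpha_k^{9/10}),\qquad|L(Y_t)-L(\theta_k)|=o(\alpha_k).\tag{22}$$
In particular, $Y$ is never killed. It follows that the probability that $X^{(n)}$ is ever killed also tends to zero. The modification of $L$ has no effect before killing. Combine (22) with a maximal coupling of $Y_{\tau_k}$ and $X^{(n)}_{\tau_k}$ given $\theta_n$. ∎

## F Asymptotic Statistics

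Fix a large $n$. Now let $p_t$ denote the density of $X^{(n)}_t$, killed as in the preceding proof. Put
$$\omega_j(t)=\int_{\Omega_j}p_t,\qquad e(t)=\Big\|p_t-\sum_j\omega_j(t)\mu_{j,t}\Big\|_{\rm TV}.$$
The next proof needs no information about the rates of passage between wells.

**Proposition F.1.** *As $t\to\infty$, $e(t)\to0$ and each $\omega_j(t)$ converges.*

*Proof.* By Proposition D.2, the average of $e$ over the $i$th interval is $O(\alpha_{m_i}^c)$. Hence
$$\int^\infty e(t)\,\ell_t^7\,\frac{dt}t<\infty.\tag{23}$$

For convergence at every time, compare $p_t$ with the process that keeps the domain $D_{m_{i-1}}$ throughout the $i$th interval. By Proposition D.2, the law of that process is within $o(1)$ of a combination of the $\mu_{j,t}$. It dominates $p_t$. The excess mass is at most the mass that $p$ loses in the $i$th interval, which tends to zero. Thus $e(t)\to0$. Likewise, the jumps of $\omega_j$ at the times $\tau_{m_i}$ tend to zero.

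Fix a well $k$, and put
$$\zeta_j(t)=\frac{Z_j(\beta_t)}{Z_k(\beta_t)},\qquad\varrho_t=\frac{e^{-\beta_t\tilde L}}{Z_k(\beta_t)}.$$
By (7), each $\zeta_j$ eventually increases to infinity, eventually decreases to zero, or has finite variation and a positive limit $\bar\zeta_j$. In all three cases,
$$\int^\infty(\dot\zeta_j)_-\,dt<\infty.\tag{24}$$

Let $\Phi$ be smooth and convex on $[0,\infty)$, zero near $0$, with $\Phi'=1$ near infinity. Then $G(x)=x\Phi'(x)-\Phi(x)$ is non-negative, bounded and Lipschitz, with $G(0)=0$. Define
$$F(t)=\int\Phi(p_t/\varrho_t)\,\varrho_t\,dx\ \ge0.$$

At the times $\tau_{m_i}$, $F$ can only jump downward. Between them, integration by parts in the forward equation gives $\int\Phi'(p_t/\varrho_t)\,\partial_tp_t\le0$. Therefore
$$F'(t)\le-\int G(p_t/\varrho_t)\,\partial_t\varrho_t\,dx.$$
On the current domain, $|\partial_t\log\varrho_t|\le C\ell_t^7/t$. Outside it, the integral of $1+\beta_t\tilde L$ against $\mu_{j,t}$ is negligible. Replacing $p_t$ by the mixture gives
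$$F'(t)\le-\sum_jG(\omega_j/\zeta_j)\,\dot\zeta_j+\frac{C(\ell_t^7e(t)+\varepsilon_t)}t.$$
By (23) and (24), the positive part of the right side is integrable. So $F(t)$ converges.

Since $e(t)\to0$, we also have $F=\sum_j\zeta_j\Phi(\omega_j/\zeta_j)+o(1)$. Terms with $\zeta_j\to\infty$ eventually vanish. Terms with $\zeta_j\to0$ equal $\omega_j+o(1)$.

For $y>0$, approximate $(x-y)_+$ uniformly by admissible functions $\Phi$. It follows that the function
$$y\longmapsto\sum_{j:\,\zeta_j\to0}\omega_j+\sum_{j:\,\zeta_j\to\bar\zeta_j}(\omega_j-y\bar\zeta_j)_+$$
is the same for every limit point $\omega$ of the weight vector. Since $\zeta_k\equiv1$, the coordinate $\omega_k$ is either zero or one of the finitely many break points of this function.

The limit points of $\omega_k(t)$ form an interval, because its jumps tend to zero. A finite interval of this kind is a single point, so $\omega_k(t)$ converges. ∎

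*Proof of Theorem 2.2.* Let $\omega^{(n)}$ be the limit in Proposition F.1. Its total mass tends to one as $n\to\infty$. Let $\varphi$ be bounded and Lipschitz. By Proposition F.1, Lemma A.1, (22), and the total variation bound in the proof of Theorem 2.1,
$$\lim_{n\to\infty}\limsup_{k\to\infty}\Big|\mathsf E\varphi(\theta_k,\mathcal E_k)-\sum_j\omega_j^{(n)}\big(\nu_j\otimes\mathrm{Gamma}(\lambda_j)\big)(\varphi)\Big|=0.$$
Any limit point $\omega$ of $\{\omega^{(n)}\}$ therefore satisfies (2). The claim about supports follows from Proposition C.2. ∎

*Proof of Theorem 2.3.* Let $S$ be the part of $\{\tilde L\le\varepsilon\}$ near $K$. By the Łojasiewicz inequality, gradient trajectories from $S$ converge to $K$ and have uniformly bounded length. A compact connected subanalytic set has finite inner diameter [6, §6]. So any two points of $S$ are joined within $S$ by a path of length at most $C$.

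Tile space by cubes of side $\sqrt\varepsilon$, and fix one cube meeting $K$. Each cube $Q$ meeting $S$ is joined to it by a chain of at most $C\varepsilon^{-1/2}$ distinct cubes. Successive cubes share a face, and all lie within $C\sqrt\varepsilon$ of $S$.

Since $\tilde L\ge0$ near $K$, we have $|\nabla L|^2\le C\tilde L$ there. The density of $\mu$ is therefore bounded above and below on the chain. For $g\in H^1_0(D)$, let $c_*$ be its mean on the fixed cube. The Poincaré inequality on adjacent cubes and Cauchy–Schwarz give
$$\int_Q(g-c_*)^2d\mu\le C\sqrt\varepsilon\,\|\nabla g\|^2.$$

Take $g$ from the proof of Proposition D.2, with $s=\tau_m$ and $t=\tau_{2m}$. Summing over $O(\varepsilon^{-d/2})$ cubes and using Lemma D.1,
$$\int_S(g-c_*)^2d\mu\lesssim\frac{\varepsilon^{(1-d)/2}}{\varepsilon\mathsf T}\asymp\varepsilon^{1/\rho-(d+3)/2}.$$
The exponent is positive because $\rho<2/(d+3)$.

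By Lemma A.1, $\mu_{j,t}(S)\ge c$ for each well over $K$. Comparing with Lemma A.2 gives $Z_j(c_j-c_*)^2\to0$. Hence
$$P_{s,t}(x,\Omega_j)=c_*^2Z_j+o(1)$$
for these wells, uniformly in $x$.

These wells carry all but a vanishing fraction of $\mu$ near $K$, since every face over $K$ of exponent $\lambda_K$ belongs to a well. So the restriction of the limit (2) to $K$ is a multiple of $\nu_K\otimes\mathrm{Gamma}(\lambda_K)$.

By Proposition C.2, the indicator that $\theta_n$ lies in a small fixed neighborhood of $K$ converges almost surely to the indicator of $\{\mathrm{dist}(\theta_n,K)\to0\}$. Dividing by the probability of this event completes the proof. ∎
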